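# Two weight vectors determine the flag vector of a generalized permutohedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grujić, Pešović and Stojadinović recover the $f$-vector of a generalized permutohedron from an enumerator $F_q$ of weight vectors. We show that the enumerator of *pairs* of weight vectors selecting the same face determines the entire flag vector, and hence the $\mathbf{cd}$-index. The formula is an explicit reciprocity law whose first case is their theorem. We also prove that $F_q$ does not determine the flag vector, and that combinations of face numbers are the only flag functionals linear in $F_q$. If only the dimensions of the selected faces are recorded, then $\Theta(\log n)$ weight vectors are necessary and sufficient to recover the flag vector linearly in $\mathbb R^n$.

## 1. Introduction

A *generalized permutohedron* is a polytope $Q\subset\mathbb R^n$ whose normal fan coarsens the braid fan. Faces are nonempty and include $Q$. Write $Q_\omega$ for the face maximizing $\langle\omega,\cdot\rangle$, and put $Q_{\omega^1,\dots,\omega^k}=(Q_{\omega^1,\dots,\omega^{k-1}})_{\omega^k}$. For $\omega\in\mathbb Z_+^n$, where $\mathbb Z_+=\{1,2,\dots\}$, put $x_\omega=x_{\omega_1}\cdots x_{\omega_n}$. The bracket $[P]$ of a statement $P$ is $1$ if $P$ holds and $0$ otherwise.

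For a $d$-polytope and $S\subseteq\{0,\dots,d-1\}$, the *flag number* $f_S$ counts chains of faces whose set of dimensions is $S$. The *flag vector* $(f_S)_S$ is linearly equivalent to the $\mathbf{cd}$-index [Ba]. By a theorem of Bayer and Billera [BB], flag vectors of $d$-polytopes span a space $\mathcal V_d$ whose dimension is the Fibonacci number $\sum_k\binom{d-k}{k}$. The $f$-vectors span a space of dimension only $d$.

### Known results

Grujić, Pešović and Stojadinović introduced
$$F_q(Q)=\sum_{\omega\in\mathbb Z_+^n}q^{\dim Q_\omega}x_\omega .$$
Their main results [GPS, Theorems 4.4 and 4.6] are
$$f(Q,q)=(-1)^n\,\mathbf{ps}(F_{-q}(Q))(-1),\qquad \mathsf S F_q(Q)=(-1)^n\sum_\omega f(Q_{-\omega},-q)\,x_\omega. \tag{1}$$
Here $f(Q,q)$ is the $f$-polynomial, $\mathbf{ps}$ is the principal specialization, and $\mathsf S$ is the antipode of quasisymmetric functions.

The case $q=0$ counts vertices. It is due to Billera, Jia and Reiner [BJR] and extends Stanley's theorem on acyclic orientations [St]; see also [AA]. Later, [PSG] treated unbounded polyhedra. Rehberg [R] proved polynomial reciprocity for $k$-faces by Ehrhart theory, and Karaboghossian [K] treated the polynomial of an arbitrary character of the Hopf monoid of generalized permutohedra. The only flag numbers these results obtain from the dimension statistic are the face numbers.

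### New results

Define the *two-weight enumerator*
$$B(Q)=\sum_{\substack{\omega,\eta\in\mathbb Z_+^n\\ Q_\omega=Q_\eta}}\ \prod_{i=1}^n x_{\omega_i,\eta_i}.$$
It is a two-parameter quasisymmetric function in the sense of [DS]. Its definition involves neither dimensions nor inclusions of faces. Define also
$$\Phi_r(Q;\mathbf t)=\sum_{G_1\supseteq\cdots\supseteq G_r}\ \prod_{j=1}^r(-t_j)^{\,n-\dim G_j},$$
where the sum is over multichains of faces, and $\Phi_0=1$. Up to sign, the nonzero coefficients of $\Phi_r$ are the flag numbers $f_S$ with $|S|\le r$.

For $\mathbf m,\mathbf t\in\mathbb Z_+^r$ let
$$W=[m_1]\times[t_1]\times\cdots\times[m_r]\times[t_r],$$
identified with an initial segment of $\mathbb Z_+$ by the lexicographic order. Let $\pi$ be the permutation of $W$ given by
$$\pi(u_1,v_1,\dots,u_r,v_r)=(u_1,\,t_1+1-v_1,\dots,u_r,\,t_r+1-v_r).$$
For faces $G'\subseteq G$ put $E_{G,G'}(y)=\sum_{\omega\in\mathbb Z_+^n:\,G_\omega=G'}y_\omega$.

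**Theorem A.** *Let $Q\subset\mathbb R^n$ be a generalized permutohedron and $r\ge1$.*

*(i) In $B(Q)$, substitute $x_{w,\pi(w)}=y^{(1)}_{u_1}\cdots y^{(r)}_{u_r}$ for $w=(u_1,v_1,\dots,u_r,v_r)\in W$, and set all other variables to $0$. The result is*
$$\sum_{Q=G_0\supseteq G_1\supseteq\cdots\supseteq G_r}\ \prod_{j=1}^r t_j^{\,n-\dim G_j}\,E_{G_{j-1},G_j}(y^{(j)}), \tag{2}$$
*with each alphabet $y^{(j)}$ truncated to its first $m_j$ variables.*

*(ii) Setting these variables to $1$ gives $\chi_Q(\mathbf m;\mathbf t)=\#\{\phi:[n]\to W: Q_\phi=Q_{\pi\phi}\}$. This is a polynomial in $\mathbf m$ and $\mathbf t$, and*
$$\chi_Q(-1,\dots,-1;\mathbf t)=\Phi_r(Q;\mathbf t).$$
*In particular, the whole flag vector of $Q$ is a linear function of $B(Q)$.*

*(iii) Applying $\mathsf S$ in the first alphabet of (2), and $\mathbf{ps}(\cdot)(-1)$ in the others, gives $\sum_\omega\Phi_r(Q_{-\omega};\mathbf t)\,y^{(1)}_\omega$.*

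For $r=1$ the series (2) is $t^nF_{1/t}(Q)$, and parts (ii) and (iii) are exactly (1). The same series $B(Q)$ serves for every $r$. It cannot be replaced by $F_q$, even if nonlinear formulas are allowed.

**Theorem B.** *There are $7$-dimensional generalized permutohedra $Q^\pm\subset\mathbb R^8$ with $F_q(Q^+)=F_q(Q^-)$ and $f_{\{0,2\}}(Q^+)-f_{\{0,2\}}(Q^-)=12$.*

One could instead keep the dimension statistic and use more weight vectors, applied either successively or separately:
$$F^{\rm it}_r(Q)=\sum_{\omega^1,\dots,\omega^r\in\mathbb Z_+^n}\prod_{j}q_j^{\dim Q_{\omega^1,\dots,\omega^j}}\prod_i x_{\omega^1_i,\dots,\omega^r_i},$$
$$F^{\rm sep}_r(Q)=\sum_{\omega^1,\dots,\omega^r\in\mathbb Z_+^n}\prod_{j}q_j^{\dim Q_{\omega^j}}\prod_i x_{\omega^1_i,\dots,\omega^r_i}.$$
Both equal $F_q$ when $r=1$. In the next two theorems $n\ge2$, $d=n-1$, and $Q$ ranges over the $d$-dimensional generalized permutohedra in $\mathbb R^n$. A *flag functional* is a linear functional on $\mathcal V_d$.

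**Theorem C.** *A flag functional is a linear function of $F^{\rm it}_r(Q)$ if and only if it lies in the span of the $f_S$ with $|S|\le r$. In particular, the flag functionals linear in $F_q$ are exactly the combinations of face numbers. The whole flag vector is linear in $F_r^{\rm it}$ if and only if $r\ge\lfloor d/2\rfloor$.*

**Theorem D.** *Let $r(n)$ be the least $r$ for which the flag vector is a linear function of $F^{\rm sep}_r(Q)$. Then*
$$\tfrac12\log_2(n/2)\le r(n)\le10\log_2 n .$$

Along the way we show that graphical zonotopes span $\mathcal V_d$. This sharpens the theorem of Billera, Ehrenborg and Readdy [BER] that zonotopes do.

## 2. Preliminaries

Faces of generalized permutohedra are generalized permutohedra, and all edges are parallel to vectors $e_i-e_j$ [PRW]. Let $L(G)$ be the linear space parallel to a face $G$. We use three standard facts.

**(P1)** The face $Q_\omega$ depends only on the weak order of the coordinates of $\omega$. So $Q_\phi$ is defined for any map $\phi$ from $[n]$ to a totally ordered set. If $\phi=(\omega^1,\dots,\omega^k)$ takes values in a lexicographic product, then $Q_\phi=Q_{\omega^1,\dots,\omega^k}$. To see this, use $\omega^1+\varepsilon\omega^2+\varepsilon^2\omega^3+\cdots$ with $\varepsilon>0$ small.

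**(P2)** The space $L(G)$ is spanned by vectors $e_i-e_j$. Thus $L(G)^\perp$ consists of the vectors constant on the blocks of a partition of $[n]$ with $n-\dim G$ blocks. Hence exactly $t^{n-\dim G}$ vectors in $[t]^n$ are constant as functionals on $G$.

**(P3)** The open normal cone $\{\omega:Q_\omega=G\}$ is defined by conditions of the forms $\omega_i=\omega_j$ and $\omega_i>\omega_j$. Indeed, fix a vertex of $G$. Then $Q_\omega=G$ if and only if $\omega$ is constant along the edges of $G$ at that vertex and decreases along the other edges of $Q$ there.

The next lemma is the usual reciprocity for braid cones, as used in [GPS].

**Lemma 1.** *The function $\Omega_{G,G'}(m)=\#\{\omega\in[m]^n:G_\omega=G'\}$ is a polynomial of degree at most $n$, and $\Omega_{G,G'}(-1)=(-1)^{n-\dim G'}$. Moreover,*
$$\mathsf S E_{G,G'}=(-1)^{n-\dim G'}\sum_{\omega:\ G'\subseteq G_{-\omega}}y_\omega .$$

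*Proof.* The cone $N=\{\omega:G_\omega=G'\}$ is relatively open of dimension $n-\dim G'$. It is a disjoint union of relatively open braid cones $C$. Each contributes $\binom m{\dim C}$ to $\Omega_{G,G'}(m)$, which equals $(-1)^{\dim C}$ at $m=-1$. Additivity of the compactly supported Euler characteristic gives the first formula.

Each $C$ contributes a monomial quasisymmetric function to $E_{G,G'}$. Its antipode is $(-1)^{\dim C}\sum_{-\omega\in\overline C}y_\omega$ [GPS, Lemma 4.5]. So the total weight of $\omega$ is the compactly supported Euler characteristic of the intersection of $N$ with a small open cube about $-\omega$. This is $(-1)^{\dim N}$ if $-\omega\in\overline N$, and $0$ otherwise. ∎

## 3. Proof of Theorem A

The key observation is that a single comparison of two faces performs a test at every level of a chain.

**Lemma 2.** *Let $Q$ be any polytope, let $\omega^1,\eta^1,\dots,\omega^r,\eta^r$ be vectors, and put $G_j=Q_{\omega^1,\dots,\omega^j}$. Then*
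$$Q_{\omega^1,\eta^1,\dots,\omega^r,\eta^r}=Q_{\omega^1,-\eta^1,\dots,\omega^r,-\eta^r}$$
*if and only if $\eta^j$ is constant on $G_j$ for every $j$.*

*Proof.* If every $\eta^j$ is constant on $G_j$, both sides equal $G_r$. Otherwise take the first $j$ for which this fails. The two sides are then nonempty subsets of the disjoint faces $(G_j)_{\eta^j}$ and $(G_j)_{-\eta^j}$. ∎

*Proof of Theorem A.* The substitution retains exactly the pairs $(\phi,\pi\phi)$ with $\phi:[n]\to W$ and $Q_\phi=Q_{\pi\phi}$. Write $\phi=(\omega^1,\eta^1,\dots,\omega^r,\eta^r)$ with $\omega^j\in[m_j]^n$ and $\eta^j\in[t_j]^n$.

By (P1), $Q_\phi$ and $Q_{\pi\phi}$ are the two faces in Lemma 2. By that lemma and (P2), for fixed $\omega^1,\dots,\omega^r$ there are exactly $\prod_jt_j^{n-\dim G_j}$ admissible choices of $\eta^1,\dots,\eta^r$. Grouping by the multichain $(G_j)$ proves (i). In particular,
$$\chi_Q(\mathbf m;\mathbf t)=\sum_{Q=G_0\supseteq\cdots\supseteq G_r}\ \prod_j t_j^{\,n-\dim G_j}\,\Omega_{G_{j-1},G_j}(m_j). \tag{3}$$
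Lemma 1, applied to (3) and (2), gives the formulas in (ii) and (iii). The polynomial (3) has degree at most $n$ in each variable, so interpolation recovers it linearly from $B(Q)$. ∎

**Example.** For a segment in $\mathbb R^2$ and $r=2$,
$$\chi_Q=m_1(m_1-1)(t_1m_2t_2)^2+m_1t_1m_2(m_2-1)t_2^2+m_1t_1m_2t_2 .$$
At $m_1=m_2=-1$ this is $2t_1^2t_2^2-2t_1t_2^2+t_1t_2=\Phi_2$.

**Remark (arbitrary polytopes).** Let $\mathcal A$ be a central hyperplane arrangement in $\mathbb R^n$ refining the normal fan of a polytope $Q$. The Tits product of faces of $\mathcal A$ satisfies $Q_{CC'}=(Q_C)_{C'}$. Each $L(G)^\perp$ is a flat of $\mathcal A$, since it is the span of a normal cone.

Every flat is the span of a face. So, by induction on flats, we can choose weights with $\sum_{C\subseteq X}w_t(C)=t^{\dim X}$ for each flat $X$. These are the characteristic elements of [ABM]. Lemma 2 and the Euler characteristic argument then give
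$$\Phi_r(Q;\mathbf t)=\sum_{C_1,D_1,\dots,C_r,D_r}\Big(\prod_j(-1)^{\dim C_j}w_{t_j}(D_j)\Big)\big[Q_{C_1D_1\cdots C_rD_r}=Q_{C_1(-D_1)\cdots C_r(-D_r)}\big].$$
Thus the flag vector is linear in the matrix $([Q_C=Q_{C'}])_{C,C'}$, with coefficients depending only on $\mathcal A$. This covers generalized permutohedra of every Coxeter type.

## 4. Theorem C and the lower bound in Theorem D

Identify a graph on $[n]$ with its edge set, and let $Z(\Gamma)=\sum_{ij\in\Gamma}\operatorname{conv}(e_i,e_j)$ be its zonotope. The face $Z(\Gamma)_\omega$ determines, and is determined by, the signs of $\omega_i-\omega_j$ for $ij\in\Gamma$. The space $L(Z(\Gamma)_\omega)$ is spanned by the $e_i-e_j$ with $ij\in\Gamma$ and $\omega_i=\omega_j$.

For $\phi=(\omega^1,\eta^1,\dots,\omega^r,\eta^r):[n]\to\mathbb R^{2r}$, let $\operatorname{Inv}\phi$ be the graph of pairs $ij$ such that $\phi(i)$ and $\phi(j)$ are distinct and first differ in an even coordinate. When $\phi$ maps to $W$, these are the pairs that $\phi$ and $\pi\phi$ order differently. Hence
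$$\chi_{Z(K_n\setminus R)}=\#\{\phi:[n]\to W:\operatorname{Inv}\phi\subseteq R\}. \tag{4}$$

If $\phi$ is nonconstant on a set $X$, let $p(X)$ be the index of the first coordinate that is nonconstant on $X$. Splitting $X$ by that coordinate shows:

$(\ast)$ If $p(X)$ is odd, the graph induced by $\operatorname{Inv}\phi$ on $X$ is disconnected. If $p(X)$ is even, its complement is disconnected.

For a graph $H$ and a function $g$ on generalized permutohedra, put
$$\partial_Hg=\sum_{R\subseteq H}(-1)^{|H\setminus R|}\,g(Z(K_n\setminus R)).$$
For every graph $J$ we have
$$\sum_{R\subseteq H}(-1)^{|H\setminus R|}[J\subseteq R]=[J=H]. \tag{5}$$

**Lemma 3.** *Fix $\omega^1,\dots,\omega^r$, and let $g(Q)$ depend only on $L(Q_{\omega^1}),\dots,L(Q_{\omega^r})$. Then $R\mapsto g(Z(K_n\setminus R))$ is a linear combination of functions $[J\subseteq R]$, where $J=\bigcup_{s=1}^r\operatorname{Inv}(\omega^s,\eta^s)$ for some vectors $\eta^s$.*

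*Proof.* By (P2), each $L(Q_{\omega^s})$ belongs to the finite poset of subspaces $L_\eta=\operatorname{span}\{e_i-e_j:\eta_i=\eta_j\}$. By Möbius inversion, $g$ is a combination of products $\prod_s[L(Q_{\omega^s})\subseteq L_{\eta^s}]$. For $Q=Z(K_n\setminus R)$, the $s$th factor is $[\operatorname{Inv}(\omega^s,\eta^s)\subseteq R]$. ∎

### A basis indexed by threshold graphs

Let $k\ge0$, and let $\mathbf a=(a_1,\dots,a_{k+1})$ be a composition of $n-k$. List $[n]$ as
$$I_1,\ c_1,\ I_2,\ c_2,\ \dots,\ c_k,\ I_{k+1},$$
where $I_j$ is a set of $a_j$ vertices and $c_j$ is a single vertex. Let $H_{\mathbf a}$ be the graph joining each $c_j$ to every vertex listed after it. We call $k$ its *depth*. There are $\binom{d-k}k$ such graphs of depth $k$.

The vertices of $I_1$ are isolated in $H_{\mathbf a}$. So for $R\subseteq H_{\mathbf a}$ the graph $K_n\setminus R$ is connected, and its zonotope has dimension $d$. Let $b_{\mathbf a}\in\mathcal V_d$ be the result of applying $\partial_{H_{\mathbf a}}$ to the flag vector.

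Write $\Pi_a=Z(K_a)$ for the permutohedron in $\mathbb R^a$. In (3), the highest power of $t_1$ comes from the multichains in which $G_1$ is a vertex. Hence
$$\chi_{\Pi_a}(\mathbf m;\mathbf t)=a!\binom{m_1}{a}\Big(\prod_{j\ge2}m_jt_j\Big)^{a}t_1^a+\text{lower powers of }t_1. \tag{6}$$

**Lemma 4.** *Let $H_{\mathbf a}$ have depth $k$.*

*(a) If $r<k$, no $\phi:[n]\to\mathbb R^{2r}$ has $\operatorname{Inv}\phi=H_{\mathbf a}$, and $\partial_{H_{\mathbf a}}\Phi_r=0$.*

*(b) For fixed $n$ and $k$, the polynomials $\partial_{H_{\mathbf a}}\Phi_k$ are linearly independent.*

*Proof.* By (4) and (5), $\partial_{H_{\mathbf a}}\chi$ is the number $N_{\mathbf a}$ of maps $\phi:[n]\to W$ with $\operatorname{Inv}\phi=H_{\mathbf a}$. By Theorem A, its value at $\mathbf m=(-1,\dots,-1)$ is $\partial_{H_{\mathbf a}}\Phi_r$.

Let $V_j$ consist of $I_j$ and all later vertices, and let $U_j$ consist of $c_j$ and all later vertices. For $j\le k$, both sets contain an edge. The graph on $U_j$ is connected. The graph on $V_j$ has an isolated vertex, so its complement is connected. If $\operatorname{Inv}\phi=H_{\mathbf a}$, then $(\ast)$ shows that $p(U_j)$ is even and $p(V_j)$ is odd. Since the sets are nested,
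$$p(V_1)<p(U_1)<\cdots<p(V_k)<p(U_k)\le 2r.$$
This proves (a).

Now let $r=k\ge1$, so that $p(V_j)=2j-1$ and $p(U_j)=2j$. Write $W=[m_1]\times[t_1]\times W'$ and $\mathbf a'=(a_2,\dots,a_{k+1})$. A map counted by $N_{\mathbf a}$ consists of the following data.

- A common first coordinate $u$ on $U_1$.
- A common second coordinate on $V_2$, and a different one at $c_1$. (For $k=1$, constancy on $V_2$ holds because $V_2$ contains no edge.)
- Arbitrary remaining coordinates at $c_1$.
- A map $V_2\to W'$ with inversion graph $H_{\mathbf a'}$.
- An inversion-free map $I_1\to([m_1]\setminus\{u\})\times[t_1]\times W'$. A vertex of $I_1$ with first coordinate $u$ would be inverted with $c_1$ or with the vertices of $V_2$.

Conversely, all such data give the inversion graph $H_{\mathbf a}$. Therefore
$$N_{\mathbf a}=m_1t_1(t_1-1)\,|W'|\;\chi_{\Pi_{a_1}}(m_1-1,m_2,\dots,m_k;\mathbf t)\;N_{\mathbf a'},$$
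where $N_{\mathbf a'}$ uses the variables of index at least $2$, and $N=1$ in depth $0$.

Set all $m_j=-1$, and order monomials lexicographically with $t_1>\dots>t_k$. By (6), and since $\binom{-2}{a}\ne0$, the leading monomial is
$$\prod_{j=1}^k t_j\,(t_jt_{j+1}\cdots t_k)^{a_j+1}.$$
It determines $a_1,\dots,a_k$, and hence $\mathbf a$. This proves (b). ∎

**Corollary 5.** *The vectors $b_{\mathbf a}$ form a basis of $\mathcal V_d$. Those of depth greater than $r$ span the kernel of $\Phi_r$, regarded as a linear map on $\mathcal V_d$. In particular, flag vectors of graphical zonotopes span $\mathcal V_d$.*

*Proof.* Take a nontrivial combination of the $b_{\mathbf a}$, and let $k$ be the least depth occurring in it. By Lemma 4, $\Phi_k$ does not vanish on the combination. So the $b_{\mathbf a}$ are independent, and their number is $\dim\mathcal V_d$.

If $k\le r$, then $\Phi_r$ does not vanish on the combination either, since $\Phi_k$ is a linear function of $\Phi_r$. If $k>r$, it vanishes by Lemma 4(a). ∎

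### Proof of Theorem C

In $F^{\rm it}_r$, set $x_{u_1,\dots,u_r}=\prod_j[u_j\le m_j]$. The result is $\sum\prod_jq_j^{\dim G_j}\Omega_{G_{j-1},G_j}(m_j)$, summed over multichains. By Lemma 1, this yields every $f_S$ with $|S|\le r$.

Conversely, let $g$ be a flag functional that is linear in $F^{\rm it}_r$. By (P1), $g$ is a finite sum of functions of $(\dim Q_{\omega^1},\dots,\dim Q_{\omega^r})$, where each weak order $\omega^{s+1}$ refines $\omega^s$. For such vectors,
$$\bigcup_s\operatorname{Inv}(\omega^s,\eta^s)=\operatorname{Inv}(\omega^1,\eta^1,\dots,\omega^r,\eta^r).$$
Lemma 3, equation (5) and Lemma 4(a) now give $g(b_{\mathbf a})=0$ whenever the depth exceeds $r$. By Corollary 5, $g$ vanishes on $\ker\Phi_r$. So $g$ is a combination of the coefficients of $\Phi_r$.

The last assertion follows because the largest depth is $\lfloor d/2\rfloor$. ∎

### Proof of the lower bound in Theorem D

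Suppose the flag vector is linear in $F^{\rm sep}_r$. Then it is a finite sum of functions of the kind in Lemma 3. Take $H=H_{\mathbf a}$ of depth $k=\lfloor d/2\rfloor$. Since $b_{\mathbf a}\ne0$, Lemma 3 and (5) give $H=J_1\cup\dots\cup J_r$ with $J_s=\operatorname{Inv}(\omega^s,\eta^s)$. Each component of each $J_s$ is complete multipartite.

We apply Hansel's covering argument [H]. Choose $z_j\in I_j$ for $j\in[k+1]$, so that $c_iz_j\in H$ exactly when $i<j$. Consider a component $X$ of some $J_s$ that contains at least one $z_j$. The $z_j$ in $X$ are pairwise nonadjacent, so they lie in one part and have the same neighbors in $J_s$. Put
$$A_X=\{i:c_i\text{ is one of these neighbors}\},\qquad A'_X=\{j:z_j\in X\}.$$
These two sets are disjoint, because $c_iz_i\notin H$. Every pair $i<j$ lies in some $A_X\times A'_X$. Every index belongs to at most $2r$ of the sets.

For each pair $(s,X)$, independently and with equal probability, delete either $A_X$ or $A'_X$ from $[k+1]$. At most one index survives, and each survives with probability at least $4^{-r}$. Hence $4^r\ge k+1\ge n/2$. ∎

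## 5. Proof of Theorem B

We turn a linear relation among zonotopes into an equality by gluing them into larger polytopes. Generalized permutohedra with prescribed faces are also constructed, for another purpose, in [LPP].

Let $X=\{1,2,3,4\}$, $O=\{5,6,7,8\}$ and $H=\{12,13,14,34\}$. Consider two lists of graphs indexed by $O$:
$$(R^+_a)=\big(H,\ \{12,14\},\ \{13,14\},\ \{14,34\}\big),$$
$$(R^-_a)=\big(\{14\},\ \{12,13,14\},\ \{12,14,34\},\ \{13,14,34\}\big).$$
These are the graphs $R$ with $14\in R\subseteq H$, sorted by the parity of $|H\setminus R|$. So $\sum_a([J\subseteq R_a^+]-[J\subseteq R_a^-])$ equals $1$ for $J\in\{H,H\setminus\{14\}\}$, and $0$ otherwise.

The path $H\setminus\{14\}$ and its complement are both connected. By $(\ast)$, this path is not an inversion graph. Hence, for every $\psi:X\to\mathbb R^{2r}$,
$$\sum_{a\in O}\big([\operatorname{Inv}\psi\subseteq R^+_a]-[\operatorname{Inv}\psi\subseteq R^-_a]\big)=[\operatorname{Inv}\psi=H]. \tag{7}$$
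If $\operatorname{Inv}\psi=H$, then $(\ast)$ shows that
$$p(X)<p(\{2,3,4\})<p(\{3,4\})\quad\text{are even, odd and even, respectively.} \tag{8}$$
In particular, (7) vanishes when $r=1$.

**The polytopes.** Fix either list $(R_a)$. For $T\subseteq[8]$, put $R(T)=R_a$ if $T\cap O=\{a\}$, and $R(T)=\emptyset$ otherwise. Define
$$z(T)=-13\,\#\{\text{pairs in }T\text{ meeting }O\}-\#\{\text{pairs in }T\cap X\text{ not in }R(T)\}.$$
For distinct $i,j\notin T$, let
$$\delta_{ij}(T)=z(T\cup i)+z(T\cup j)-z(T)-z(T\cup\{i,j\}).$$
If $i,j\in X$, then $\delta_{ij}(T)=[ij\notin R(T)]$. Otherwise $\delta_{ij}(T)\ge13-12>0$, since the second count in $z$ lies between $0$ and $6$. Thus $z$ is submodular, and its base polytope $Q$ is a generalized permutohedron. The two lists give $Q^+$ and $Q^-$.

By the greedy algorithm [E], the vertices of $Q_\omega$ are the greedy vertices of the orderings of $[8]$ by weakly decreasing $\omega$. Exchanging adjacent elements $i,j$ preceded by the set $T$ moves the greedy vertex by $\pm\delta_{ij}(T)(e_i-e_j)$.

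Call a level set of $\omega$ *$a$-special* if it lies in $X$ and $a$ is the only element of $O$ of larger weight. We obtain:

$(\ast\ast)$ The space $L(Q_\omega)$ is spanned by the $e_i-e_j$ with $i,j$ in a common level set, omitting those for which this level set is $a$-special and $ij\in R_a$.

(In a level set meeting $O$, the pairs meeting $O$ already span all differences.) Taking $\omega$ constant gives $\dim Q=7$.

**Equality of $F_q$.** Fix an orbit of weight vectors under permutations of the coordinates in $O$. The monomial $x_\omega$ is constant on the orbit. If there is no special level set, then $\dim Q^+_\omega=\dim Q^-_\omega$.

Otherwise $\omega|_O$ has a unique maximum, at some $a$, and $(\ast\ast)$ gives
$$\dim Q_\omega=c+\dim Z(K_4\setminus R_a)_{\omega'}.$$
Here $\omega'$ is $\omega|_X$ with all ties outside the special level sets broken. Both $c$ and $\omega'$ can be taken the same throughout the orbit and for both lists. Each $a\in O$ occurs equally often in the orbit. By Lemma 3 and (7) with $r=1$, the orbit contributes equally to $F_q(Q^+)$ and $F_q(Q^-)$.

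**The flag numbers.** Take $r=2$ and $\phi=(\omega^1,\eta^1,\omega^2,\eta^2):[8]\to W$. By Lemma 2, $Q_\phi=Q_{\pi\phi}$ if and only if
$$\eta^1\perp L(Q_{\omega^1})\quad\text{and}\quad\eta^2\perp L(Q_{\omega^1,\eta^1,\omega^2}).$$
A pair $ij\in\operatorname{Inv}\phi$ first differs in $\eta^1$ or in $\eta^2$. Attach to it the level set containing it of $\omega^1$ or of $(\omega^1,\eta^1,\omega^2)$, respectively. By $(\ast\ast)$, $Q_\phi=Q_{\pi\phi}$ holds exactly in the following cases:

- $\operatorname{Inv}\phi$ is empty.
- $\phi|_O$ has a unique maximum $a$, all attached level sets are $a$-special, and $\emptyset\ne\operatorname{Inv}\phi\subseteq R_a$.

The first case does not depend on the list. In the second, relabel $O$ by the transposition $(5\ a)$ and apply (7). By (8), $\chi_{Q^+}-\chi_{Q^-}$ counts the maps $\phi$ with $\operatorname{Inv}\phi=H$ such that the common value $u$ of $\omega^1$ on $X$ satisfies
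$$\omega^1_5>u>\omega^1_6,\ \omega^1_7,\ \omega^1_8 .$$

For fixed $u$, we count the choices separately.

- On $X$, $\eta^1$ is constant on $\{2,3,4\}$ and differs at $1$. Also $\omega^2_3=\omega^2_4\ne\omega^2_2$ and $\eta^2_3\ne\eta^2_4$. This gives $t_1(t_1-1)m_2^2(m_2-1)t_2^3(t_2-1)$ choices.
- There are $(m_1-u)t_1m_2t_2$ choices for $\phi(5)$.
- There are $\chi_{\Pi_3}(u-1,m_2;t_1,t_2)$ choices on $\{6,7,8\}$.

By (6) and the identity $\sum_{u=1}^{m_1}(m_1-u)\binom{u-1}3=\binom{m_1}5$, the coefficient of $t_1^6$ in $\chi_{Q^+}-\chi_{Q^-}$ is
$$6\binom{m_1}5m_2^6(m_2-1)\,t_2^7(t_2-1).$$
At $m_1=m_2=-1$ this is $12\,t_2^7(t_2-1)$. The coefficient of $t_1^6t_2^8$ in $\Phi_2$ is $f_{\{0,2\}}$, so Theorem A completes the proof. ∎

## 6. The upper bound in Theorem D

We simulate each comparison $Q_\phi=Q_{\pi\phi}$ by few comparisons of dimensions.

A *round* changes a linear order as follows. It selects disjoint segments, cuts each into consecutive blocks, and reverses the order of the blocks in each segment. The order inside each block is kept. Elements of the selected segments are *busy* in that round. A *schedule* is a sequence of rounds in which no pair changes its relative order twice.

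Call two linear orders $\lambda,\mu$ on a set *separable* if every subset of size at least two splits into two nonempty parts such that, in each order, one part entirely precedes the other.

**Lemma 6.** *Two separable orders on $N$ elements are joined by a schedule of at most $5\log_2N$ rounds.*

*Proof.* We combine the standard stable partition by block exchanges with a heavy-path decomposition [ST].

*Step 1: stable partition.* Consider a sequence of items labelled $0$ or $1$, with positive integer weights of total $M$. We claim it can be stably sorted by a schedule of at most $\log_2M+1$ rounds, in which an item of weight $w$ is busy at most $\log_2(M/w)+1$ times.

Choose an item $b$ with weight at most $M/2$ on each side of it. Sort the two sides recursively and simultaneously. The labels now have the form
$$0\cdots0\,1\cdots1\ b\ 0\cdots0\,1\cdots1,$$
and at most one exchange of adjacent blocks finishes the sort. The bounds follow by induction. Every exchange moves a $0$ before a $1$, so no pair is exchanged twice.

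*Step 2: moving large items.* We use induction on $N$; the case $N=1$ is trivial. Split the set as in the definition of separability and set aside a smaller part. Repeat with the other part until one element $z$ remains.

Take as items the parts set aside and $\{z\}$, weighted by size. Each item is an interval in both orders and has size at most $N/2$. In each order, a part set aside lies on the same side of all later items as it does of $z$.

Give each item other than $z$ two signs. They record whether it lies before ($-$) or after ($+$) $z$, in $\lambda$ and in $\mu$. Let $P_{--},P_{-+},P_{+-},P_{++}$ list the items of each type in the order $\lambda$. In $\mu$, the lists $P_{--}$ and $P_{++}$ keep their order, while $P_{-+}$ and $P_{+-}$ are reversed. Move whole items in three phases:
$$\lambda\ \longrightarrow\ P_{--}\,P_{-+}\,z\,P_{+-}\,P_{++}\ \longrightarrow\ P_{--}\,P_{+-}^{\rm rev}\,z\,P_{-+}^{\rm rev}\,P_{++}\ \longrightarrow\ \mu .$$
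The first phase is a stable partition on each side of $z$. The second is a single round. The third is the inverse of a stable partition on each side of $z$. The phases exchange disjoint sets of pairs of types, so together they form a schedule on the items.

By Step 1, this schedule has at most $2\log_2N+3\le5\log_2N$ rounds. An item of size $w\le N/2$ is busy at most $2\log_2(N/w)+3\le5\log_2(N/w)$ times.

*Step 3: sorting inside the items.* Pad the schedule with empty rounds to length $\lfloor5\log_2N\rfloor$. By induction, an item of size $w$ needs at most $5\log_2w$ internal rounds. Its numbers of busy rounds and internal rounds therefore sum to an integer at most $5\log_2N$. So its internal rounds can be performed while it is not busy, and this can be done for all items simultaneously. ∎

*Proof of the upper bound.* Fix any $W$ as in Theorem A and any $\phi:[n]\to W$. The maps $\phi$ and $\pi\phi$ give two linear orders $\lambda,\mu$ on the at most $n$ nonempty fibers of $\phi$. These orders are separable: in any set of at least two fibers, take the first nonconstant coordinate and split off its smallest value.

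Let $\lambda=\lambda_0,\dots,\lambda_T=\mu$ be a schedule, padded to length $T=\lfloor5\log_2n\rfloor$. Regard its orders as weak orders on $[n]$. Any tie or strict inequality common to $\lambda$ and $\mu$ holds in every $\lambda_s$. By (P3), $Q_\lambda=Q_\mu$ if and only if $Q_{\lambda_{s-1}}=Q_{\lambda_s}$ for all $s$.

Let $\theta_s$ be a vector representing $\lambda_{s-1}$ with each selected segment of round $s$ tied. Let $\alpha_s$ represent $\lambda_{s-1}$ with each block tied. Lexicographically,
$$\lambda_{s-1}=(\theta_s,\alpha_s,\lambda_{s-1}),\qquad\lambda_s=(\theta_s,-\alpha_s,\lambda_{s-1}).$$
By Lemma 2, these orders select the same face exactly when $\alpha_s$ is constant on $Q_{\theta_s}$. Since $\alpha_s$ refines $\theta_s$, we have $(Q_{\theta_s})_{\alpha_s}=Q_{\alpha_s}$. Therefore
$$[Q_\phi=Q_{\pi\phi}]=\prod_{s=1}^T[\dim Q_{\theta_s}=\dim Q_{\alpha_s}]. \tag{9}$$
The vectors $\theta_s,\alpha_s$ do not depend on $Q$, and may be chosen in $\mathbb Z_+^n$.

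Identity (9) remains valid when the coordinates of all the vectors are permuted simultaneously. The coefficient of an $x$-monomial in $F^{\rm sep}_{2T}(Q)$ is the generating polynomial for the face dimensions over one such orbit of $2T$-tuples. So the average of (9) over all permutations of $[n]$ is a linear function of $F^{\rm sep}_{2T}(Q)$.

Summing these averages over $\phi$ gives $\chi_Q(\mathbf m;\mathbf t)$. By Theorem A, the flag vector is linear in $F^{\rm sep}_{2T}(Q)$. Hence $r(n)\le2T\le10\log_2n$. ∎
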